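\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Nonelliptic systems]{Spectral asymptotics for nonelliptic systems with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet eigenvalues of $P(D)^*a(x)P(D)u=\lambda Q(D)^*b(x)Q(D)u$, with $a$ and $b$ bounded and measurable and $a$ uniformly positive, obey Weyl's formula when $P$ is elliptic and $Q$ has lower order. We treat arbitrary rectangular matrices of polynomials $P$ and $Q$, assuming only that $Q(D)$ is compact relative to $P(D)$. For uniformly positive $b$, the number of eigenvalues below $\tau^2$ has the order $\tau^\kappa(\log\tau)^\nu$ on every bounded open set, where $\kappa$ and $\nu$ are determined by the volume of a semialgebraic set. An asymptotic formula holds on ellipsoids, on plane convex domains, and on all but countably many dilates of any convex domain. For systems that are homogeneous in the sense of Douglis and Nirenberg, it holds on every convex domain.

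The constant in the formula is an integral over the localizations of the system at infinity, which are modules of polynomials. The main tool is a division estimate that holds uniformly for these modules.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and nonempty. Let $P$ and $Q\ne0$ be matrices of complex polynomials, of sizes $m\times N$ and $l\times N$. With $D=-i\partial$, we define on $C_0^\infty(\Omega)^N$ the forms
\[
a[u]=(aP(D)u,P(D)u),\qquad b[u]=(bQ(D)u,Q(D)u). \tag{0.1}
\]
Here $a(x)$ and $b(x)$ are bounded measurable Hermitian matrices, and $a(x)\ge a_0>0$. Our only hypothesis on $P$ and $Q$ is that
\[
T\colon P(D)u\mapsto Q(D)u\ \text{ is well defined and compact in the $L_2$-norms.} \tag{0.2}
\]
Let $\cN(\tau)$ be the largest dimension of a subspace on which $a[u]-\tau^2b[u]$ is negative definite. It is the number of eigenvalues $\lambda\in(0,\tau^2)$ of the Dirichlet problem for
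\[
P(D)^*aP(D)u=\lambda Q(D)^*bQ(D)u .
\]
The negative eigenvalues are counted by changing the sign of $b$. When $a$ and $b$ are unit matrices, $\cN(\tau)$ counts the s-numbers of $T$ that exceed $1/\tau$.

When $P$ is elliptic of order $k$ and $Q$ has order $k'<k$, one has
\[
\cN(\tau)\,\tau^{-n/(k-k')}\to c\quad\text{for }\tau\to\infty, \tag{0.3}
\]
where $c$ is Weyl's phase space integral. For measurable coefficients this is due to Birman and Solomyak, see \cite{BS80}. M\'etivier \cite{M78} treated elliptic problems with differential constraints.

Without ellipticity the theory is mainly scalar. For a polynomial $g$, scalar or matrix valued, put
\[
\tilde g(\xi)=\Big(\sum_\alpha|\partial^\alpha g(\xi)|^2\Big)^{1/2}.
\]
H\"ormander \cite{H55} proved for scalar $P$ and $Q$ that $T$ is bounded if and only if $\tilde Q/\tilde P$ is bounded, and compact if and only if $\tilde Q/\tilde P\to0$ at infinity. Nilsson \cite{N65} showed that the spectral functions of hypoelliptic operators grow like a power times a power of the logarithm. Tulovskii \cite{T71} gave conditions on a polynomial under which the phase space volume governs the Dirichlet eigenvalues. Various classes of degenerate problems with other asymptotics are treated in Levendorskii \cite{L90}.

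A priori inequalities for systems were studied by Fuglede \cite{F61}, but we know of no published result that gives even the order of $\cN(\tau)$ for a general system. There are three obstacles, all present in the $2\times2$ example of Section 5. The phase space volume can be infinite. Multiplication by smooth functions can be unbounded in the form domain, so that partitions of unity are not available. And the limits of the normalized matrices $P(\xi+\cdot)$ for $\xi\to\infty$ do not determine the behavior at high frequencies.

The purpose of this paper is to find the asymptotics under (0.2) alone. In place of $\tilde Q/\tilde P$ we use
\[
\rho(\xi)=\sup\{\widetilde{Qp}(\xi)\mid \deg p\le d,\ \widetilde{Pp}(\xi)\le1\}, \tag{0.4}
\]
where $p$ runs through the $\C^N$-valued polynomials and $d$ is a sufficiently large integer, fixed in Lemma 1.1. Under (0.2) there are a constant $\Phi_0>0$, a rational $\kappa>0$ and an integer $\nu\ge0$ such that
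\[
\Phi(\tau):=\vol\{\xi\in\R^n\mid\tau\rho(\xi)>1\}\sim\Phi_0\,\omega(\tau),\qquad \omega(\tau)=\tau^\kappa(\log\tau)^\nu . \tag{0.5}
\]
We call the system \emph{homogeneous} if there are numbers $s_i$, $t_j$ such that the $(i,j)$ entry of $\binom PQ$ is zero or homogeneous of degree $s_i+t_j$.

\begin{theorem}
Assume \textup{(0.2)}.

$1^\circ$ If $b$ is uniformly positive, then $C^{-1}\omega(\tau)\le\cN(\tau)\le C\omega(\tau)$ for large $\tau$.

$2^\circ$ Let $\Omega$ be convex. Assume that $\Omega$ is an ellipsoid, or that $n=2$, or that the system is homogeneous. Then for all $a$ and $b$,
\[
\cN(\tau)\,\tau^{-\kappa}(\log\tau)^{-\nu}\to c\quad\text{for }\tau\to\infty, \tag{0.6}
\]
with the finite constant $c$ given in \textup{(4.2)}. It is positive if $b\ge0$ and $b(x)$ is invertible on a set of positive measure.

$3^\circ$ For any system and any convex $\Omega$, the conclusions of $2^\circ$ hold on $t\Omega$ for all $t>0$ outside a countable set, which does not depend on $a$ and $b$.
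\end{theorem}

We do not know whether exceptional values of $t$ really occur in $3^\circ$. For nonconvex sets we prove only $1^\circ$, and other boundary conditions are not considered.

The proof works with the module of all pairs $(Pp,\tau Qp)$. Its translates lie in a compact family of modules, whose limit points take the place of H\"ormander's localizations at infinity \cite[Sect.~10.2]{H83}. Lebesgue measure in $\xi$ induces a limit measure on this family, and $c$ is the integral of a spectral density with respect to it. A formula of a similar kind was proposed for Schr\"odinger operators with polynomial fields by Boyarchenko and Levendorskii \cite{BL05}. The coefficients need no regularity, because they commute with the functions $e^{ix\cdot\xi}$. Along the way we show (Theorem 2.1) that (0.2) holds precisely when $Pp=0$ implies $Qp=0$ and $\rho\to0$ at infinity.

The compact family is part of a Hilbert scheme, cf.\ \cite{HS04}. The uniform division estimate is proved by the method of privileged neighborhoods of Cartan \cite{C44} and Douady \cite{D66}. Hilbert schemes and division estimates also enter in recent work on essential normality \cite{DFT26}. We give direct proofs of what is needed from these theories. For the basic facts on semialgebraic sets we refer to \cite{BCR98}.

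\section{The polynomial modules}

Let $\cR=\C[\zeta_1,\dots,\zeta_n]$, and let $\cR_j$ be the subspace of polynomials of degree $\le j$. Polynomials are given the Hermitian norm $|g|=\tilde g(0)$. The ring $\cO_z$ of holomorphic germs at $z\in\C^n$ is flat over $\cR$. This means that the holomorphic relations between the columns of a polynomial matrix are generated by the polynomial relations.

Put $K=m+l$, and write $K$-vectors as $g=(g',g'')$, with $m$ and $l$ components. Let $k\ge1$ bound the degrees of $P$ and $Q$. In this section we assume only that
\[
p\in\cR^N,\ Pp=0\implies Qp=0. \tag{1.1}
\]
For $\xi\in\R^n$ and $\tau\ge0$, set
\[
F_j(\xi,\tau)=\{(P(\xi+\cdot)p,\ \tau Q(\xi+\cdot)p)\mid p\in\cR_j^N\}\subset\cR_{j+k}^K .
\]
By (1.1), the dimension of this space is $h(j)=\dim P\cR_j^N$ for all $\xi$ and $\tau$. For a space $F$ of polynomial vectors, $\cR_jF$ denotes the span of the products. By a \emph{chain} we mean any sequence of subspaces $F_j\subset\cR^K_{j+k}$, $j\ge0$, with $\dim F_j=h(j)$ and $\cR_1F_j\subset F_{j+1}$.

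\begin{lemma}
There is an integer $d$ such that every chain satisfies $F_{j+1}=\cR_1F_j$ for $j\ge d$.
\end{lemma}

\begin{proof}
Identify $\cR_{j+k}$ with the forms of degree $j+k$ in $n+1$ variables. A chain is then a graded submodule of a free module, with a prescribed Hilbert function. Its initial module for a monomial order has the same Hilbert function. If the initial module is generated up to a certain degree, so is the chain. Hence it suffices to show that only finitely many monomial submodules have this Hilbert function.

Otherwise a diagonal argument gives a sequence of distinct ones, $M^{(i)}$, which is eventually constant in each degree. The limit $M$ is a submodule with the same Hilbert function. It is finitely generated, so $M\subset M^{(i)}$ for large $i$. Then $M=M^{(i)}$ for large $i$, a contradiction.
\end{proof}

We fix such a $d$; any larger value will also do. Put $s=h(d)$ and $V(\xi,\tau)=F_d(\xi,\tau)$. Let $X$ be the closure of the set of all $V(\xi,\tau)$ in the Grassmannian of $s$-dimensional subspaces of $\cR^K_{d+k}$. The chains form a compact subset of a product of Grassmannians, so each $V\in X$ is the term $F_d$ of a chain. Therefore
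\[
\dim\cR_jV=h(d+j)\quad\text{for all }V\in X,\ j\ge0. \tag{1.2}
\]
We denote by $M_V$ the $\cR$-module generated by $V$. A \emph{basis matrix} of $V$ is a $K\times s$ matrix whose columns form an orthonormal basis of $V$.

Fix $z\in\C^n$, and fix positive numbers $\gamma_1,\dots,\gamma_n$ that are linearly independent over $\mathbb Q$. Let $B_\varepsilon$ be the Banach algebra of series $\sum c_\alpha(\zeta-z)^\alpha$ with finite norm $\sum|c_\alpha|\varepsilon^{\gamma\cdot\alpha}$. The following form of Cartan's theorem is known. We recall its proof by the division procedure of Grauert and Hironaka.

\begin{lemma}
Let $G$ be a polynomial matrix, of any size $K\times s$. For each sufficiently small $\varepsilon$ there is a constant $C$ such that every $f\in B_\varepsilon^K\cap G\cO_z^s$ can be written $f=Gc$, with $c\in B^s_\varepsilon$ and $\|c\|\le C\|f\|$.
\end{lemma}

\begin{proof}
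Give $(\zeta-z)^\alpha e_i$ the weight $\gamma\cdot\alpha+\gamma_i'$, with the $\gamma'_i$ chosen so that all weights are distinct. On $B^K_\varepsilon$ we use the equivalent $\ell_1$-norm in which a monomial of weight $\beta$ has norm $\varepsilon^\beta$. Let $\ini g$ be the term of least weight in a germ $g\ne0$. By Dickson's lemma there are $g_1,\dots,g_q\in G\cO_z^s$ such that the initial term of every nonzero element of $G\cO_z^s$ is divisible by some $\ini g_i$. For small $\varepsilon$ we have $g_i\in GB_\varepsilon^s$ and $\|g_i-\ini g_i\|\le\frac12\|\ini g_i\|$.

By sorting the terms of $f$ we can write $f=\sum c_i\ini g_i+r$, where no term of $r$ is divisible by an $\ini g_i$, and $\sum\|c_i\|\|\ini g_i\|+\|r\|=\|f\|$. Then $\|f-\sum c_ig_i-r\|\le\frac12\|f\|$. Iteration gives $f=\sum c_ig_i+r$, with new $c_i$ satisfying $\sum\|c_i\|\|\ini g_i\|\le2\|f\|$ and a new $r$ of the same kind. Since $r\in G\cO_z^s$, it can have no initial term, so $r=0$.
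\end{proof}

Because of (1.2), the estimate can be made uniform on $X$.

\begin{proposition}
For each $z\in\C^n$ there are $r\in(0,1)$ and $C$ with the following property. Let $G$ be a basis matrix of some $V\in X$, and let $f=Gc$ with $c$ entire. Then there is a holomorphic $c^*$ on $|\zeta-z|<r$ with $f=Gc^*$ there and
\[
\sup_{|\zeta-z|<r}|c^*(\zeta)|\le C\sup_{|\zeta-z|<1}|f(\zeta)| .
\]
\end{proposition}

\begin{proof}
Since $X$ is compact, it suffices to treat $V$ near a given $V_0\in X$. Basis matrices of the same space differ by a constant unitary factor. So we may assume that $G$ is close to a fixed basis matrix $G_0$ of $V_0$.

Let $S_0$ be a polynomial matrix whose columns generate the relations between the columns of $G_0$, and let $j$ bound its degree. By (1.2), multiplication by $G$ and by $G_0$ have the same rank on $\cR_j^s$. Their kernels are therefore close. Thus there is a matrix $S$ of degree $\le j$ with $GS=0$, which tends to $S_0$ when $G\to G_0$.

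Choose $\varepsilon$ so small that Lemma 1.2 applies to $G_0$ and $S_0$, and that the norm of $B_\varepsilon$ is dominated by the supremum over $|\zeta-z|<1$. Let $c\in B^s_\varepsilon$ satisfy $Gc=f$. There is a $c_1$ with $G_0c_1=G_0c$ and $\|c_1\|\le C\|G_0c\|$. By flatness, $c-c_1$ lies in the $\cO_z$-module generated by the columns of $S_0$. Hence $c-c_1=S_0\sigma$ with $\|\sigma\|\le C\|c\|$. The vector
\[
c-S\sigma=c_1+(S_0-S)\sigma
\]
is another solution of $Gc=f$. When $V$ is close enough to $V_0$, its norm is at most
\[
C\|f\|+C(\|G-G_0\|+\|S-S_0\|)\|c\|\le C\|f\|+\tfrac12\|c\| .
\]
So the infimum of the norms of the solutions is at most $2C\|f\|$. This proves the assertion, since the norm of $B_\varepsilon$ dominates the supremum over a small ball.
\end{proof}

\section{Spectral estimates}

For $V$ in the Grassmannian, put
\[
\rho(V)=\sup\{|g''|/|g'|\mid 0\ne g\in V\}\in[0,\infty].
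\]
This function is continuous, since $\rho(1+\rho^2)^{-1/2}$ is the norm of $g\mapsto g''$ on $V$. Under (1.1), the function in (0.4) satisfies
\[
\rho(V(\xi,\tau))=\tau\rho(\xi). \tag{2.1}
\]
It is finite, continuous and semialgebraic. Testing with a constant $p$ such that $Qp\ne0$ gives $\rho(\xi)\ge C^{-1}\langle\xi\rangle^{-k}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Functions on $\Omega$ are extended by zero, and $\hat u(\zeta)=\int e^{-ix\cdot\zeta}u\,dx$.

\begin{theorem}
If \textup{(1.1)} holds, then
\[
\int_{\R^n}|Q(\xi)\hat u(\xi)|^2\rho(\xi)^{-2}\,d\xi\le C\|P(D)u\|^2\quad\text{for }u\in C_0^\infty(\Omega)^N. \tag{2.2}
\]
The operator $T$ is well defined and bounded if and only if \textup{(1.1)} holds and $\rho$ is bounded. It is then compact if and only if $\rho(\xi)\to0$ for $|\xi|\to\infty$.
\end{theorem}

\begin{proof}
Fix $\xi$, and let $(P(\xi+\cdot)p_i,0)$, $1\le i\le s$, be an orthonormal basis of $V(\xi,0)$. Then $|Q(\xi)p_i(0)|\le\rho(\xi)$. The columns of $P(\xi+\cdot)$ are linear combinations of the $P(\xi+\cdot)p_i$. So Proposition 1.3 with $z=0$ gives germs $c_i^*$ such that
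\[
P(\xi+\cdot)\Big(\hat u(\xi+\cdot)-\sum c^*_ip_i\Big)=0,\qquad |c^*_i(0)|\le C\sup_{|\zeta|<1}|(P\hat u)(\xi+\zeta)| .
\]
By (1.1) and flatness, the equation remains true with $Q$ in place of $P$. Evaluating it at $0$ and using the mean value inequality, we get
\[
|Q(\xi)\hat u(\xi)|^2\le C\rho(\xi)^2\int_{\zeta\in\C^n,\,|\zeta|<2}|(P\hat u)(\xi+\zeta)|^2\,d\zeta,
\]
with $C$ independent of $\xi$. Since $\Omega$ is bounded, Parseval's formula gives (2.2).

Thus $T=1_\Omega\rho(D)T_0$ with $T_0$ bounded. Here $1_\Omega\rho(D)$ is bounded if $\rho$ is bounded, and compact if $\rho\to0$.

For the converse, fix $0\ne\varphi\in C_0^\infty(\Omega)$. If $T$ is well defined, the choice $u=p(D)\varphi$ gives (1.1). Next, $g\mapsto\|g(D)\varphi\|$ is a norm on the polynomials of degree $\le d+k$. For $u=p(D)(e^{ix\cdot\xi}\varphi)$ with $\deg p\le d$, we therefore have $\|P(D)u\|\simeq\widetilde{Pp}(\xi)$ and $\|Q(D)u\|\simeq\widetilde{Qp}(\xi)$. Hence $\rho\le C\|T\|$. If $\widetilde{Pp}(\xi)\le1$, then $e^{-ix\cdot\xi}P(D)u$ stays in a bounded subset of a finite-dimensional space, so $P(D)u\to0$ weakly for $|\xi|\to\infty$. Compactness of $T$ then implies $\rho\to0$.
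\end{proof}

In particular, (0.2) does not depend on $\Omega$. We assume it from now on. We shall use the following consequence of the theorem of Comte, Lion and Rolin \cite{CLR00}.

\smallskip
(V) \emph{Let $A\subset\R^n\times\R_+$ be semialgebraic, with sections $A_\tau$ of finite volume. Then either $\vol A_\tau=0$ for large $\tau$, or $\vol A_\tau\sim C\tau^\alpha(\log\tau)^\beta$ for $\tau\to\infty$, with $C>0$, $\alpha$ rational and $\beta\ge0$ an integer.}
\smallskip

Indeed, their theorem represents $\vol A_\tau$ as a polynomial in globally subanalytic functions of $\tau$ and their logarithms, and such functions have convergent Puiseux expansions at infinity. Now (0.5) follows from (V), and the lower bound for $\rho$ shows that $\kappa\ge n/k$.

Let $E_\tau$ be the closure in $L_2(\Omega)^K$ of the set of pairs $(P(D)u,\tau Q(D)u)$. The next lemma combines (2.2) with Berezin's use of Bessel's inequality \cite{B72}.

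\begin{lemma}
Let $w_1,\dots,w_J\in E_\tau$ satisfy $\|w_j'\|\le C_0$, and let the $w_j''$ be orthonormal. Then for $\tau\ge2$ and $\varepsilon>0$,
\[
J\le C\omega(\tau),\qquad \sum_j\int_{\tau\rho(\xi)\le\varepsilon}|\hat w_j''(\xi)|^2\,d\xi\le C\varepsilon^2\omega(\tau),
\]
where $C$ depends only on $C_0$, $\Omega$ and the system.
\end{lemma}

\begin{proof}
By (2.2), each integral in the sum is at most $C\varepsilon^2$. For a small fixed $\varepsilon_0$, at least half of $\int|\hat w''_j|^2d\xi=(2\pi)^n$ therefore comes from the set where $\tau\rho>\varepsilon_0$. Bessel's inequality gives $\sum_j|\hat w_j''(\xi)|^2\le l\vol\Omega$. Hence $J\le C\Phi(\tau/\varepsilon_0)\le C'\omega(\tau)$, and the second estimate follows.
\end{proof}

On a subspace where $a[u]-\tau^2b[u]$ is negative definite, $Q(D)$ is injective and $\|P(D)u\|\le C_0\|\tau Q(D)u\|$. So the lemma gives
\[
\cN(\tau)\le C\omega(\tau)\quad\text{for }\tau\ge2. \tag{2.3}
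\]

\section{Localizations at infinity}

The space $X^+=\{V\in X\mid\rho(V)>0\}$ is locally compact; it is exhausted by the compact sets where $\rho\ge\varepsilon$. The translations $V\mapsto V^\eta=\{g(\eta+\cdot)\mid g\in V\}$, $\eta\in\R^n$, act on it. For $\tau\ge2$ we define a measure on $X^+$ by
\[
\mu_\tau(A)=(2\pi)^{-n}\omega(\tau)^{-1}\vol\{\xi\mid V(\xi,\tau)\in A\}. \tag{3.1}
\]

\begin{proposition}
For $\tau\to\infty$, $\mu_\tau$ converges vaguely to a translation invariant Radon measure $\mu$ on $X^+$, and
\[
\mu\{\rho>\varepsilon\}=(2\pi)^{-n}\Phi_0\,\varepsilon^{-\kappa}\quad\text{for all }\varepsilon>0. \tag{3.2}
\]
For $\mu$-almost every $V$ there is a unit vector $\theta\in\R^n$ with $V^{t\theta}=V$ for all $t\in\R$.
\end{proposition}

\begin{proof}
By (2.1) and (0.5), $\mu_\tau\{\rho>\varepsilon\}$ converges to the right side of (3.2). Identify the Grassmannian with a real algebraic set of orthogonal projections. Then $V(\xi,\tau)$ is a semialgebraic function of $(\xi,\tau)$. If $A$ is a semialgebraic subset of $\{\rho>\varepsilon\}$, then $\mu_\tau(A)$ is bounded, so by (V) it has a limit. A continuous function with compact support in $X^+$ is a uniform limit of step functions built on such sets, for a fixed $\varepsilon$. This proves the vague convergence.

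Formula (3.2) follows, since $\rho\colon X^+\to(0,\infty]$ is proper and the right side is continuous in $\varepsilon$. In particular $\rho<\infty$ almost everywhere. Each $\mu_\tau$ is translation invariant, hence so is $\mu$.

The last assertion is proved as for scalar localizations in \cite[Sect.~10.2]{H83}. Let $V\in\supp\mu$ with $\rho(V)<\infty$. Then $V=\lim V(\xi_i,\tau_i)$ with $\tau_i\to\infty$. Since $\tau_i\rho(\xi_i)$ is bounded, $|\xi_i|\to\infty$. By curve selection there are semialgebraic functions $\xi(r)$ and $\tau(r)>0$ with $|\xi(r)|=r$ and $V(\xi(r),\tau(r))\to V$ for $r\to\infty$. Their Puiseux expansions show that, for some unit vector $\theta$ and every $t$,
\[
\xi(r+t)-\xi(r)\to t\theta,\qquad \tau(r+t)/\tau(r)\to1 .
\]
So $V(\xi(r+t),\tau(r+t))$ converges both to $V$ and to $V^{t\theta}$.
\end{proof}

For a polynomial module $M$ and an open set $U$, let $E(M,U)$ be the closed span in $L_2$ of the functions $g(D)\varphi$ with $g\in M$ and $\varphi\in C_0^\infty(U)$. We write $E(V,U)=E(M_V,U)$. This is the closure of $G(D)C_0^\infty(U)^s$ for a basis matrix $G$ of $V$. Clearly
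\[
E(V(0,\tau),\Omega)=E_\tau,\qquad E(V^\eta,\Omega)=e^{-ix\cdot\eta}E(V,\Omega). \tag{3.3}
\]

For the rest of this section $\Omega$ is convex, and we place the origin in it. We call $V$ \emph{regular} for $\Omega$ if
\[
E(V,\Omega)=\bigcap_{t>1}E(V,t\Omega).
\]
The choice of origin does not matter, since the $t\Omega$ form a neighborhood basis of $\overline\Omega$. We need the division theorem of Ehrenpreis, Malgrange and Palamodov, in the following form. It is obtained from Cartan's Theorem B, \cite[Th.~7.6.11]{H90} and the Paley--Wiener--Schwartz theorem.

\smallskip
(D) \emph{Let $G$ be a polynomial matrix with $s$ columns, and let $w$ be a vector of distributions supported in a compact convex set. If the germ of $\hat w$ at each $z\in\C^n$ lies in $G\cO^s_z$, then $w=G(D)v$ for a vector $v$ of distributions supported in the same set.}

\begin{proposition}
Give $L_2(\Omega)^K$ any equivalent scalar product, and let $\Pi_V$ be the orthogonal projection onto $E(V,\Omega)$. Then $V\mapsto\Pi_V$ is weakly Borel measurable on $X$, and it is strongly continuous at every regular $V$.
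\end{proposition}

\begin{proof}
Let $V_i\to V$, and choose basis matrices $G_i\to G$. Since $G_i(D)\varphi\to G(D)\varphi$, every element of $E(V,\Omega)$ is a limit of elements of $E(V_i,\Omega)$. Hence $\dist(f,E(V,\Omega))$ is upper semicontinuous in $V$ for each $f$. This gives the measurability.

Now let $V$ be regular, and let $w_i\in E(V_i,\Omega)$ converge weakly to $w$. We claim that $w\in E(V,\Omega)$. We may assume that $w_i=G_i(D)\varphi_i$ with $\varphi_i\in C_0^\infty(\Omega)^s$. Then $G_i\hat\varphi_i\to\hat w$ locally uniformly on $\C^n$. By Proposition 1.3, near any given $z$ we have $\hat w_i=G_ic_i^*$ on a fixed ball, with $c_i^*$ uniformly bounded. Montel's theorem shows that the germ of $\hat w$ lies in $G\cO_z^s$. By (D), $w=G(D)v$ with $\supp v\subset\overline\Omega$. Mollifying $v$, we find that $w\in E(V,t\Omega)$ for all $t>1$, and the claim follows.

Any weak limit point $w$ of $\Pi_{V_i}f$ thus lies in $E(V,\Omega)$. By the first paragraph, $f-w$ is orthogonal to this space. So $\Pi_{V_i}\to\Pi_V$ weakly, and for projections this implies strong convergence.
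\end{proof}

We call $\Omega$ \emph{admissible} if $\mu$-almost every $V$ is regular for $\Omega$. This property does not involve $a$ and $b$.

\begin{proposition}
Let $\Omega$ be convex.

$1^\circ$ $t\Omega$ is admissible for all but countably many $t>0$.

$2^\circ$ If the system is homogeneous, $\Omega$ is admissible.

$3^\circ$ If $\Omega$ is an ellipsoid, or if $n=2$, $\Omega$ is admissible.
\end{proposition}

\begin{proof}
$1^\circ$ Let $(f_i)$ be an orthonormal basis of $L_2(\R^n)^K$, and put
\[
\psi(V,t)=\sum_i2^{-i}\dist(f_i,E(V,t\Omega))^2 .
\]
This is bounded, Borel in $V$ and nonincreasing in $t$. Moreover, $V$ is regular for $t\Omega$ exactly when $\psi(V,t+0)=\psi(V,t)$. Integrate $\psi$ with respect to a finite measure having the same null sets as $\mu$. The result is a monotone function of $t$, and $t\Omega$ is admissible at each of its points of continuity.

$2^\circ$ For $t>0$, let $\Theta_t$ be the diagonal matrix with entries $t^{s_i}$, and put $(\sigma_tg)(\zeta)=\Theta_t^{-1}g(t\zeta)$. Homogeneity gives $\sigma_tV(\xi,\tau)=V(\xi/t,\tau)$. So $\sigma_t$ is a homeomorphism of $X^+$ that carries $\mu$ to $t^n\mu$. On the other hand,
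\[
E(\sigma_tV,tU)=\{\Theta_t^{-1}w(\cdot/t)\mid w\in E(V,U)\}
\]
for every open $U$. Thus $V$ is regular for $\Omega$ if and only if $\sigma_tV$ is regular for $t\Omega$. By $1^\circ$ some $t\Omega$ is admissible, and then so is $\Omega$.

$3^\circ$ By Proposition 3.1, it suffices to show that $V$ is regular when it is invariant under translations in some direction. After a rotation we may take this to be the last coordinate direction. Then $M_V$ is stable under $\partial/\partial\zeta_n$. By induction on the degree in $\zeta_n$, it contains with each $\sum_j g_j\zeta_n^j$ all the coefficients $g_j$. So $M_V$ is generated by a module $M_0$ of polynomials in the first $n-1$ variables.

For an open set $U$, let $U_y=\{x'\in\R^{n-1}\mid(x',y)\in U\}$. Then
\[
E(V,U)=\{w\in L_2(U)^K\mid w(\cdot,y)\in E(M_0,U_y)\text{ for almost all }y\}. \tag{3.4}
\]
The inclusion $\subset$ is clear. Suppose that $w$ belongs to the right side and is orthogonal to the left side. Testing with products $\varphi(x')\chi(y)$, with $\varphi$ taken from a suitable countable dense set, shows that $w(\cdot,y)\perp E(M_0,U_y)$ for almost all $y$. So $w=0$, which proves (3.4).

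Let $\Omega$ be an ellipsoid centered at $0$. Its dilates have the sections
\[
(t\Omega)_y=ye+(t^2-\beta y^2)^{1/2}\,\Omega_0,
\]
with a fixed vector $e$ and a fixed $\beta>0$. The increasing family $r\mapsto E(M_0,r\Omega_0)$ of subspaces of a separable Hilbert space is right continuous except at countably many $r$. These correspond to countably many $y$, so (3.4) shows that $V$ is regular.

Let $n=2$. Then $M_0$ is a module over the polynomials in one variable, so it has a basis $g_1,\dots,g_q$. Choose the basis with the least sum of the degrees $d_i$; then the leading coefficient vectors are linearly independent. For $v_i$ supported in a fixed bounded interval, it follows that
\[
\Big\|\sum g_i(D)v_i\Big\|\simeq\sum\|v_i\|_{H^{d_i}} .
\]
Here the lower order terms are removed by Rellich's theorem, since the left side vanishes only for $v=0$. Thus $E(M_0,I)$ is the isomorphic image of $\prod H_0^{d_i}(I)$ for a bounded interval $I$. An element of $H^{d_i}(\R)$ with support in $\overline I$ belongs to $H^{d_i}_0(I)$. So (3.4) again shows that $V$ is regular.
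\end{proof}

\section{Spectral asymptotics}

We now bring in the coefficients. Give $L_2(\Omega)^K$ the norm
\[
\|w\|_a^2=(aw',w')+\|w''\|^2 .
\]
For $V\in X$, let $Z_V\colon E(V,\Omega)\to L_2(\Omega)^l$ be the contraction $w\mapsto w''$, and define operators in $L_2(\Omega)^l$ by
\[
Y_V=(Z_VZ_V^*)^{1/2},\qquad W_V=Y_V(1+b)Y_V . \tag{4.1}
\]
They are selfadjoint and uniformly bounded. For a bounded operator $A$ in $L_2(\Omega)^l$ we put
\[
\tr_0A=\sum_{i=1}^l(Ae_i,e_i),
\]
where the standard basis vectors $e_i$ of $\C^l$ are regarded as constant functions on $\Omega$.

\begin{theorem}
Let $\Omega$ be convex and admissible. Then $\cN(\tau)/\omega(\tau)$ converges for $\tau\to\infty$ to
\[
c=\int_{X^+}\tr_0\,1_{[1,\infty)}(W_V)\,d\mu(V)<\infty. \tag{4.2}
\]
If $b\ge0$ and $b(x)$ is invertible on a set of positive measure, then $c>0$.
\end{theorem}

The proof uses two devices from the elliptic theory with nonsmooth coefficients. One is to permute the factors of a product so that it acts in a more convenient space. The other is to absorb small perturbations by Ky Fan's inequality. See \cite{BS80}, and Grubb \cite[Lemma 2.1 and the proof of Th.~3.4]{G11}.

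\begin{proof}
Write $Z_\tau$, $Y_\tau$, $W_\tau$ for the operators belonging to $V(0,\tau)$; they are compact by (0.2). For $w=(P(D)u,\tau Q(D)u)$ we have
\[
a[u]-\tau^2b[u]=\|w\|_a^2-((1+b)Z_\tau w,Z_\tau w).
\]
So $\cN(\tau)$ is the number of eigenvalues $>1$ of $Z_\tau^*(1+b)Z_\tau$. For every $V$, the polar decomposition gives $Z_V=Y_VU$ and $Y_V=Z_VU^*$ with a partial isometry $U$. Hence $Z_V^*(1+b)Z_V$ and $W_V$ are unitarily equivalent off their nullspaces. In particular, $\cN(\tau)$ is the number of eigenvalues $>1$ of $W_\tau$. Multiplication by $e^{ix\cdot\eta}$ commutes with $a$ and $b$, so (3.3) gives
\[
W_{V^\eta}=e^{-ix\cdot\eta}W_Ve^{ix\cdot\eta}. \tag{4.3}
\]

For $0<\delta<\frac14$, let $f_\delta$ be the continuous function that is $0$ on $(-\infty,1-\delta]$, is $1$ on $[1,\infty)$, and is linear in between. We first show that
\[
\omega(\tau)^{-1}\tr f_\delta(W_\tau)\to c_\delta:=\int_{X^+}\tr_0f_\delta(W_V)\,d\mu(V)<\infty. \tag{4.4}
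\]
Let $\phi_j$ be orthonormal eigenfunctions of $W_\tau$ for the eigenvalues $\lambda_j>\frac12$. By (4.3),
\[
\tr_0f_\delta(W_{V(\xi,\tau)})=\sum_jf_\delta(\lambda_j)|\hat\phi_j(\xi)|^2 .
\]
Parseval's formula and (3.1) therefore give the exact identity
\[
\omega(\tau)^{-1}\tr f_\delta(W_\tau)=\int_{X^+}\tr_0f_\delta(W_V)\,d\mu_\tau(V). \tag{4.5}
\]
Now $\phi_j=Z_\tau w_j$, where $w_j=\lambda_j^{-1}U^*(1+b)Y_\tau\phi_j$ belongs to $E_\tau$ and $\|w_j\|_a\le2\|1+b\|$. So Lemma 2.2 applies. It shows that the integral in (4.5) is bounded in $\tau$, and that the set $\{\rho\le\varepsilon\}$ contributes at most $C\varepsilon^2$ to it.

The integrand in (4.5) is a bounded nonnegative Borel function of $V$. It is continuous at every regular $V$, hence $\mu$-almost everywhere. This follows from Proposition 3.2, since $Z_VZ_V^*\phi=(\Pi_V(0,\phi))''$, and since continuous functions preserve strong convergence of uniformly bounded selfadjoint operators. Let $\chi$ be continuous and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty]$. After the factor $\chi(\rho(V)/\varepsilon)$ is inserted, the integral in (4.5) converges to the corresponding integral with respect to $\mu$, by Proposition 3.1. Letting $\varepsilon\to0$, we obtain (4.4) by monotone convergence.

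Next we compare with $\cN(\tau)$. We have $\cN(\tau)\le\tr f_\delta(W_\tau)$, and this trace is at most the number of eigenvalues $>1-\delta$ of $W_\tau$. That number is the negative index of the form
\begin{multline*}
(1-\delta)a[u]-\tau^2b[u]-\delta\tau^2\|Q(D)u\|^2\\
=\big(q_\delta\,a[u]-\tau^2b[u]\big)+\delta^{1/2}\big(a[u]-\delta^{1/2}\tau^2\|Q(D)u\|^2\big),
\end{multline*}
where $q_\delta=1-\delta-\delta^{1/2}>0$. The negative index is subadditive. For the first form on the right it equals $\cN(q_\delta^{-1/2}\tau)$. For the second it is at most $C\omega(\delta^{1/4}\tau)$ when $\tau$ is large, by (2.3) with $b=1$. Thus
\[
\limsup_{\tau\to\infty}\frac{\cN(\tau)}{\omega(\tau)}\le c_\delta\le q_\delta^{-\kappa/2}\liminf_{\tau\to\infty}\frac{\cN(\tau)}{\omega(\tau)}+C\delta^{\kappa/4}.
\]
For $\delta\to0$, $c_\delta\to c$ by dominated convergence. This proves (4.2).

Finally, let $b$ be as in the last assertion. There are a closed ball in $\Omega$ and a subset of it of positive measure on which $b$ is uniformly positive. Take $\varphi\in C_0^\infty(\Omega)$ equal to $e^{-|x|^2}$ on the ball. For a polynomial $g\ne0$, $g(D)e^{-|x|^2}$ is nonzero almost everywhere. Hence, for $g\in\cR^K_{d+k}$ and $w=g(D)\varphi$,
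\[
(aw',w')\le C|g'|^2,\qquad (bw'',w'')\ge C^{-1}|g''|^2 .
\]
It follows that $W_V$ has spectrum above $1$ whenever $\rho(V)>C$. By (3.2), these $V$ form a set of positive measure.

Suppose that $c=0$. By (4.3) and the translation invariance of $\mu$, the projection $1_{[1,\infty)}(W_V)$ then annihilates all $e^{ix\cdot\eta}e_i$ with $\eta\in\mathbb Q^n$, for almost every $V$. These functions span a dense subspace, so the projection vanishes almost everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 0.1]
Statements $2^\circ$ and $3^\circ$ follow from Theorem 4.1 and Proposition 3.3. The upper bound in $1^\circ$ is (2.3). For the lower bound, note that $\cN(\tau)$ does not increase when $\Omega$ is replaced by a ball inside it, and apply $2^\circ$ to the ball.
\end{proof}

Since $P$ need not be injective, constraints are covered as well. Let $L$ be any polynomial matrix with $N$ columns, and let the columns of $S$ generate the module of polynomial solutions of $Lp=0$.

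\begin{corollary}
Let $\Omega$ be convex. The forms \textup{(0.1)}, restricted to the $u\in C_0^\infty(\Omega)^N$ with $L(D)u=0$, have the same counting function as the unrestricted forms defined by $PS$ and $QS$. So if the restricted operator $T$ is compact and nonzero, Theorem \textup{0.1} applies to the constrained problem, with $PS$ and $QS$ as the system.
\end{corollary}

\begin{proof}
Every $S(D)v$ with $v\in C_0^\infty(\Omega)$ satisfies the constraint. Conversely, let $L(D)u=0$. By flatness and (D), $u=S(D)v$ with $v$ supported in the convex hull of $\supp u$. Mollifying $v$, we approximate $u$ in $C_0^\infty(\Omega)^N$ by functions of the first kind.
\end{proof}

\section{Examples}

First let $Q=I$, and let $P$ be homogeneous of degree $k$ and injective for real $\xi\ne0$. Then $\rho\simeq\langle\xi\rangle^{-k}$, so $\omega(\tau)=\tau^{n/k}$. For $\eta\ne0$, $V(\tau^{1/k}\eta,\tau)$ converges to the space of pairs $(P(\eta)p,p)$, and $\mu$ is the image of $(2\pi)^{-n}d\eta$. The operators $W_V$ are multiplications by matrix functions. Formula (4.2) becomes Weyl's formula: $c$ is the integral, with respect to $(2\pi)^{-n}dx\,d\eta$, of the number of nonpositive eigenvalues of $P(\eta)^*a(x)P(\eta)-b(x)$.

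Next let $P$ be square with $\det P\not\equiv0$, and take $d\ge\deg\adj P$. Then
\[
\rho\simeq\widetilde{Q\adj P}\,/\,\widetilde{\det P}. \tag{5.1}
\]
The upper bound follows from $(\det P)Qp=(Q\adj P)Pp$, since $\widetilde{fg}\simeq\tilde f\tilde g$ for polynomials of bounded degree with $f$ scalar. The lower bound follows by testing with the columns of $\adj P$.

As a nonelliptic case, let $n=2$, let $\Omega$ be convex, let $Q$, $a$ and $b$ be unit matrices, and take
\[
P=\begin{pmatrix}A&B\\0&A\end{pmatrix},\qquad A=\xi_1|\xi|^2,\quad B=\xi_2^3 .
\]
By (5.1), $\rho\simeq\langle\xi_1\rangle^{-2}\langle\xi\rangle^{-1}$, so $\omega(\tau)=\tau$. With $B=0$ the determinant would be the same, but $\omega(\tau)$ would be $\tau^{2/3}$. The least singular value of $P(\xi)$ is comparable to $\xi_1^2|\xi|$, so the phase space volume is infinite. Also, $\|P(D)(x_1u)\|/\|P(D)u\|$ is unbounded. Indeed, for $p=(B,-A)$ and $\xi_1=0$, the functions $\widetilde{(\partial_1P)p}$ and $\widetilde{Pp}$ grow like $|\xi_2|^5$ and $|\xi_2|^4$.

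To find $\mu$, fix $\xi_1$ and put $\xi_2=\sigma\tau$ with $\sigma\ne0$. The semialgebraic curve $V(\xi,\tau)$ has a limit $V_{\xi_1,\sigma}$ for $\tau\to\infty$. The inequality $\tau\rho>\varepsilon$ confines $(\xi_1,\sigma)$ to the set $|\sigma|\langle\xi_1\rangle^2<C/\varepsilon$, which has finite area. By dominated convergence, $\mu$ is the image of $(2\pi)^{-2}d\xi_1d\sigma$.

The choices $p=(0,\xi_2^{-3})$ and $p=\tau^{-1}\xi_2^{-3}(B,-A)(\xi+\cdot)$ show that $V_{\xi_1,\sigma}$ contains
\[
(1,\,0;\,0,\,0)\quad\text{and}\quad(0,\,-\sigma(\xi_1+\zeta_1)^2;\,1,\,0).
\]
These two vectors generate the module. In fact, they have a $2\times2$ minor equal to $1$, and all $3\times3$ minors formed from elements of $V(\xi,\tau)$ vanish, which persists in the limit.

Let $\Lambda$ be the operator $D_1^4$ acting on each horizontal chord of $\Omega$, with clamped ends. In view of (3.4),
\[
W_{V_{\xi_1,\sigma}}=2e^{-ix_1\xi_1}(1+\sigma^2\Lambda)^{-1}e^{ix_1\xi_1}\oplus0 .
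\]
On a chord of length $\ell(x_2)$, the eigenvalues of $\Lambda$ are $(\beta_j/\ell(x_2))^4$, where $\beta_1<\beta_2<\cdots$ are the positive roots of $\cos\beta\cosh\beta=1$. In (4.2), Parseval's formula turns the integration with respect to $d\xi_1/2\pi$ into a count of the $j$ with $|\sigma|\le\ell(x_2)^2\beta_j^{-2}$. Integration in $\sigma$ and $x_2$ then gives
\[
\cN(\tau)\sim\frac{\tau}{\pi}\sum_{j=1}^\infty\beta_j^{-2}\int\ell(x_2)^2\,dx_2\quad\text{for }\tau\to\infty .
\]

\end{document}
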